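\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The motivic intersection complex\\ and the standard conjectures}
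\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Call a scheme admissible if the dimensions of any two irreducible components
that meet differ by at most one. We prove that the motivic intersection complex
exists on all admissible complex schemes, and is characterized by its
realization, if and only if the standard conjectures and Murre's vanishing
conjecture hold. Existence alone, with no hypothesis on realizations, implies
relative hard Lefschetz for Chow motives, and Beauville's vanishing conjecture.
Without admissibility, existence fails.
\end{abstract}

\noindent{\footnotesize Math.\ Subj.\ Class.\ (2020) numbers: 14C15
(14C25, 14F42, 19E15).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The purpose of this paper is to determine exactly which statements about
algebraic cycles are needed for the motivic intersection complex to exist.

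The intersection cohomology of a proper variety $X$ is pure, and one expects it
to come from a Chow motive. Wildeshaus \cite{W1} gave a local form to this
expectation which avoids the conjectural motivic $t$-structure. Let $U$ be
smooth, open and dense in $X$. A \emph{motivic intersection complex} is a Chow
motive over $X$ which extends $\one_U$, and whose endomorphisms are determined
by their restrictions to $U$. He proved that this object is unique, constructed
it for surfaces, and asked whether it can be glued, whether it is compatible
with normalization, and whether it realizes to the usual intersection complex.

Rastogi and Vaish \cite{RV} have constructed it for irreducible threefolds in
characteristic zero. A weaker variant, which allows nilpotent endomorphisms,
exists on Baily--Borel compactifications \cite{W2}. In arbitrary dimension,
Corti and Hanamura \cite{CH} derived a motivic Decomposition Theorem from the
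standard conjectures and Murre's conjectures. These results leave open how
strong the existence statement really is. It concerns only constant
coefficients, and its formulation mentions neither cohomological degrees nor
Lefschetz operators.

Our main result (Theorem~\ref{main}) is that over $\BC$, the following two
statements are equivalent.
\begin{enumerate}
\item[(i)] On every admissible scheme, the motivic intersection complex exists,
and is characterized among the extensions of $\one_U$ by its realization.
\item[(ii)] The standard conjecture of Lefschetz type holds, and a projector
which is zero on $H^i$ for all $i\le 2p$ is zero on $\CH^p$.
\end{enumerate}
Moreover, it is enough to know (i) for affine cones over smooth projective
varieties, and for unions of two of them. This one class of singularities
therefore governs the motivic Decomposition Theorem for all proper morphisms.
It also yields the finite dimensionality of all Chow motives, and the Hodge
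conjecture for Abelian varieties (Corollary~\ref{cons}).

A large part of this structure is forced by existence alone. With no assumption
on realizations, we construct from the motivic intersection complexes of cones
a split filtration on every Chow motive over every base, and prove that it
satisfies relative hard Lefschetz (Theorem~\ref{filt}). It follows
(Corollary~\ref{chow}) that existence implies the hard Lefschetz conjecture for
Chow groups, hard Lefschetz modulo numerical equivalence, and Beauville's
conjecture $\CH^p_{(s)}=0$ for $s<0$.

We do not construct the motivic intersection complex unconditionally. Our
results show that doing so would settle the conjectures just mentioned. The
implication (ii)$\Rightarrow$(i) is close to the work of Corti and Hanamura; we
do not need Murre's conjecture~(D), and our proof follows the methods of
\cite{W2}. The main novelty is the converse, together with Theorem~\ref{filt}.
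Its nearest predecessor is Beilinson's theorem \cite{Be} that a motivic
$t$-structure implies the standard conjectures in characteristic zero. The
starting point is the classical observation that the Decomposition Theorem for
the blow-up of a cone is a statement about the Lefschetz operator.

Here is the plan of the paper. Section~\ref{S1} collects the facts on motives
that we use. Section~\ref{S2} constructs the filtration. The point is that the
union of two cones gives a vanishing statement for correspondences between two
\emph{different} varieties; products with projective lines then propagate it to
all Tate twists. Section~\ref{S3} states the main theorem, proves
(i)$\Rightarrow$(ii), and draws the consequences. Section~\ref{S4} proves
(ii)$\Rightarrow$(i). Section~\ref{S5} shows that admissibility cannot be
dropped: there is no motivic intersection complex on the union of a line and a
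three-dimensional quadric cone. The same family of examples answers the
problems on gluing and normalization \cite[Problems~3.4 and 4.6]{W1} in the
negative, in the generality in which they were posed.

\medskip
{\bf Conventions}: The base field $k$ has characteristic zero. \emph{Schemes}
are reduced, separated and of finite type over $k$. Motives, Chow groups and
cohomology have rational coefficients. We put $\BL:=\one(-1)[-2]$, and write
$A\BL^a$ for $A\otimes\BL^{\otimes a}$.

\section{Review of Chow motives over a base}\label{S1}

We work in the categories $DM(X)$ of constructible Beilinson motives, with
their six operations \cite{CD}. The following points will be used.

\medskip
(A)~\emph{Weights} \cite{H}, \cite[Sect.~1]{W1}. The category $DM(X)$ carries a
bounded weight structure. There are no non-zero morphisms from weights $\le0$
to weights $\ge1$. The functors $f^*,f_!$ preserve weights $\le0$, and
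$f_*,f^!$ preserve weights $\ge0$. The heart $CHM(X)$, the category of
\emph{Chow motives}, consists of the direct factors of finite sums of objects
$(f_*\one_Y)\BL^a$, with $Y$ smooth and $f:Y\to X$ proper. By Chow's lemma and
resolution of singularities, one may take $Y$ closed in some $X\times\BP^N$.
Over a field, this is the classical category of Chow motives, and duality
exchanges weights $\le0$ and $\ge0$. For an open immersion $j:U\into X$, the
functor $j^*:CHM(X)\to CHM(U)$ is full and essentially surjective
\cite[Thm.~1.7]{W1}.

\medskip
(B)~\emph{Localization.} Let $i:Z\into X$ be the complement of $j$. For
$M,M'\in DM(X)$, the sequence
\begin{multline*}
\Hom_U(j^*M,j^*M'[-1])\longto\Hom_Z(i^*M,i^!M')\\
\longto\Hom_X(M,M')\longto\Hom_U(j^*M,j^*M')
\end{multline*}
is exact. There is a natural morphism $\iota_M:i^!M\to i^*M$, equal to the
identity when $M=i_*N$. By adjunction, to exhibit $i_*N$ as a direct factor of
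$M$ is the same as to factor $\id_N$ through $\iota_M$.

\medskip
(C)~\emph{The motivic intersection complex.} Let $U$ be smooth and dense. An
extension $M\in CHM(X)$ of $\one_U$ is a motivic intersection complex if
$\End(M)\to\End(\one_U)$ is injective \cite[Def.~2.1]{W1}. Since
$\Hom_U(\one_U,\one_U[-1])=0$, this is equivalent to
\[
\Hom_Z(i^*M,i^!M)=0\;.
\]
Its existence does not depend on $U$ \cite[Ex.~2.3, Prop.~2.4, 2.5]{W1}. If it
exists, it is denoted by $j_{!*}\one_U$, and every extension of $\one_U$ to a
Chow motive is of the form $j_{!*}\one_U\oplus i_*N$, with $N\in CHM(Z)$
\cite[Thm.~3.1]{W1}.

\medskip
(D)~\emph{Realization.} For $k=\BC$, there is a functor $R$ from $DM(X)$ to the
bounded derived category of mixed Hodge modules, commuting with the six
operations \cite{T}. It respects weights \cite[Rem.~3.12]{W1}. Thus the
realization of a Chow motive is pure, and is a finite direct sum of shifts of
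simple Hodge modules \cite{Sa}; we call these its \emph{simple factors}. For
$F\in DM(\Spec\BC)$, write $H^n(F):=H^n(R(F))$. If $F$ has weights $\le a$
(resp.\ $\ge a$), then the mixed Hodge structure $H^n(F)$ has weights $\le n+a$
(resp.\ $\ge n+a$). We denote by $IC_X$ the sum of the intersection complexes
of the irreducible components of $X$, each shifted so that its restriction to
the smooth locus is the constant sheaf in degree zero.

\medskip
(E)~\emph{Generic points.} By continuity \cite[Sect.~4.3, 14.3]{CD}, any finite
collection of complex schemes, motives and morphisms descends to a countable
algebraically closed field $k_0\subset\BC$, compatibly with the six operations.
We mark the models by an index $0$; Chow motives have models which are Chow
motives. Let $W$ be irreducible, and $K:=k_0(W_0)$. Choose a $k_0$-embedding
$K\subset\BC$. It defines a closed point $x$ of $W$, lying in every dense open
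subset defined over $k_0$. For $F_0\in DM(W_0)$, the stalk $x^*F$ is the base
change to $\BC$ of the generic fibre of $F_0$. Passage to the generic fibre and
base change both preserve Chow motives, hence weights.

Base change from $K$ to $\BC$ is faithful. Indeed, a morphism which dies over
$\BC$ dies over a smooth $K$-algebra, hence over a finite extension of $K$,
hence over $K$ by the trace. The same argument shows that numerical triviality
is insensitive to this base change.

\medskip
(F)~\emph{The radical.} A morphism $f:A\to B$ of an additive category is
\emph{radical} if $\id_A-gf$ is invertible for every $g:B\to A$. Radical
morphisms form a two-sided ideal \cite[Sect.~1.4]{AK}. If $\Hom(B,A)=0$, then
$f$ is radical. If $\id_A$ is radical, then $A=0$.

\section{Cones and the Lefschetz filtration}\label{S2}

\begin{Def}
A scheme is \emph{admissible} if the dimensions of any two irreducible
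components that meet differ by at most one.
\end{Def}

Fix a scheme $X$. A \emph{polarized $X$-scheme} is a smooth $k$-scheme $Y$ of
pure dimension, together with a closed immersion $Y\subset X\times\BP^N$. Write
$f:Y\to X$ for the projection, $h(Y):=f_*\one_Y$, and
\[
L=L_Y:h(Y)\BL\longto h(Y)
\]
for multiplication by the hyperplane class. Products $Y\times\BP^r$ are
polarized by the Segre embedding.

Let $C_Y\subset X\times\BA^{N+1}$ be the affine cone over $Y$. It has pure
dimension $\dim Y+1$, and is smooth outside its \emph{vertex} $f(Y)\times0$.
For a second polarized $X$-scheme $Y'$, let $C_Y\vee C_{Y'}$ be the union of the
two cones in $X\times\BA^{N+1}\times\BA^{N'+1}$. The \emph{test schemes over
$X$} are the $C_Y$, and the $C_Y\vee C_{Y'}$ with $|\dim Y-\dim Y'|\le1$. They
are admissible.

\begin{Thm}\label{filt}
Assume that the motivic intersection complex exists on all test schemes over
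$X$. Then there are full additive subcategories $\CA_n$ of $CHM(X)$,
$n\in\BZ$, stable under direct factors and satisfying $\CA_n\BL=\CA_{n+2}$,
with the following properties.\\[0.1cm]
(a)~Every Chow motive $A$ over $X$ is a finite sum $\bigoplus_nA_n$ with
$A_n\in\CA_n$.\\[0.1cm]
(b)~$\Hom(\CA_m,\CA_n)=0$ for $m<n$. Hence the filtration by the
$A_{\le n}:=\bigoplus_{m\le n}A_m$ is functorial, and $\gr_nA:=A_n$ is an
additive functor of $A$.\\[0.1cm]
(c)~For every polarized $X$-scheme $Y$ of dimension $d$, and every $r\ge0$, the
morphism
\[
L^r:\bigl(\gr_{d-r}h(Y)\bigr)\BL^r\longto\gr_{d+r}h(Y)
\]
is an isomorphism.
\end{Thm}

The hypothesis of the theorem is in force for the rest of this section. Let
$\pi:V\to C_Y$ be the natural proper morphism from the total space of
$\mathcal{O}_Y(-1)$, and let $i$ be the inclusion of the vertex. We view motives
on the vertex as motives on $X$. Base change and purity give
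\[
i^*\pi_*\one_V=h(Y)\;,\qquad i^!\pi_*\one_V=h(Y)\BL\;.
\]
By the self-intersection formula, $\iota_{\pi_*\one_V}=-L$; we absorb the sign
in the second identification. By (C), we may choose a decomposition
$\pi_*\one_V=M_Y\oplus i_*N_Y$, where $M_Y$ is the motivic intersection complex
of $C_Y$. Put $P_Y:=i^*M_Y$ and $K_Y:=i^!M_Y$. We obtain decompositions of Chow
motives
\begin{equation}\label{dec}
h(Y)\BL=K_Y\oplus N_Y\;,\quad h(Y)=P_Y\oplus N_Y\;,\quad
L=\iota_{M_Y}\oplus\id_{N_Y}\;.
\end{equation}
By (C), $\Hom(P_Y,K_Y)=0$. In particular, $\iota_{M_Y}$ is radical.

\begin{Lem}\label{wedge}
If $|\dim Y-\dim Y'|\le1$, then $\Hom(P_Y,K_{Y'})=0$.
\end{Lem}

\begin{proof}
On $C_Y\vee C_{Y'}$, the Chow motive $M:=M_Y\oplus M_{Y'}$ extends the unit
object of the complement of the vertex. By (C), it equals
$j_{!*}\one\oplus i_*N$ for some $N$. The identity of $N$ factors through
$\iota_M=\iota_{M_Y}\oplus\iota_{M_{Y'}}$, which is radical. Hence $N=0$, and $M$
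is the motivic intersection complex. Thus
$\Hom(P_Y\oplus P_{Y'},K_Y\oplus K_{Y'})=0$.
\end{proof}

\begin{Lem}\label{prod}
(a)~$P_Y$ is a direct factor of $P_{Y\times\BP^1}$.\\[0.1cm]
(b)~$P_Y\BL$ is a direct factor of $P_{Y\times\BP^1\times\BP^1}$, and $K_Y\BL$ is
a direct factor of $K_{Y\times\BP^1\times\BP^1}$.
\end{Lem}

\begin{proof}
Let $T$ be a polarized $X$-scheme, and $q:h(T)\to Q$ a morphism with a section
$s$, such that $qL_T$ is radical. By \eqref{dec}, the restriction of $q$ to
$N_T$ is radical. Decompose $\id_Q=qs$ along $h(T)=P_T\oplus N_T$. The term
factoring through $N_T$ is radical, so the term factoring through $P_T$ is
invertible. Hence $Q$ is a direct factor of $P_T$. Dually, if $s:Q\to h(T)\BL$
has a retraction and $L_Ts$ is radical, then $Q$ is a direct factor of $K_T$.

For (a), take $T=Y\times\BP^1$, and let $q$ be restriction to $Y\times0$
followed by the projection to $P_Y$. Then $qL_T$ factors through $\iota_{M_Y}$.

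For (b), take $T=Y\times\BP^1\times\BP^1$, so that $L_T=L_Y+t_1+t_2$, with
$t_1,t_2$ the hyperplane classes of the two lines. The classes $1$, $t_1+t_2$,
$t_1t_2$ and $t_1-t_2$ decompose $h(T)$ into four twists of $h(Y)$. The sum of
the first three is stable under $L_T$. So is the last, which is $h(Y)\BL$, and
$L_T$ acts on it as $L_Y$, because $(t_1+t_2)(t_1-t_2)=0$. Apply the two
criteria to the projection onto $P_Y\BL$ and to the inclusion of $K_Y\BL$.
\end{proof}

Let $\CA_{\le n}$ consist of the direct factors of finite sums of objects
$P_Y\BL^a$ with $\dim Y+2a\le n$. Let $\CA_{\ge n}$ consist of the direct
factors of finite sums of objects $K_Y\BL^b$ with $\dim Y+2+2b\ge n$. Here
$a,b\in\BZ$. Define
\[
\CA_n:=\CA_{\le n}\cap\CA_{\ge n}\;.
\]

\begin{Prop}\label{orth}
$\Hom(\CA_{\le n},\CA_{\ge n+1})=0$.
\end{Prop}

\begin{proof}
We must show that $\Hom(P_Y\BL^a,K_{Y'}\BL^b)=0$ when
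$\dim Y+2a\le\dim Y'+2b+1$. After a common twist, $a,b\ge0$. By
Lemma~\ref{prod}~(b), we may replace $Y$ by $Y\times(\BP^1)^{2a}$ and $Y'$ by
$Y'\times(\BP^1)^{2b}$, and assume $a=b=0$. By Lemma~\ref{prod}~(a), we may then
multiply $Y$ by projective lines until $\dim Y=\dim Y'+1$. Now apply
Lemma~\ref{wedge}.
\end{proof}

\begin{Lem}\label{tri}
If $\Hom(A',A'')=0$, then every direct factor of $A'\oplus A''$ is isomorphic
to the sum of a direct factor of $A'$ and a direct factor of $A''$.
\end{Lem}

\begin{proof}
An idempotent $e$ of $A'\oplus A''$ is a triangular matrix, so its diagonal
part $e_0$ is idempotent. The endomorphism $u:=e_0e+(1-e_0)(1-e)$ is unipotent,
and $ue=e_0u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{filt}]
Part (b) follows from Proposition~\ref{orth}.

Call a Chow motive \emph{graded} if it has a decomposition as in (a). By
Lemma~\ref{tri}, direct factors of graded motives are graded. By (A), it
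suffices to show that $h(Y)$ is graded for every polarized $X$-scheme $Y$. We
use induction on $d=\dim Y$. By Bertini's theorem, a general hyperplane section
$H$ of $Y$ is smooth of dimension $d-1$, or empty. The morphism $L$ is the
composite of restriction and the Gysin morphism,
$h(Y)\BL\to h(H)\BL\to h(Y)$. Since $\id_{N_Y}$ factors through $L$, the motive
$N_Y$ is a direct factor of $h(H)\BL$, and is therefore graded.

The first formula of \eqref{dec} gives
\[
h(Y)=K_Y\BL^{-1}\oplus N_Y\BL^{-1}=A'\oplus A''\;,
\]
where $A'$ is the sum of the components of $N_Y\BL^{-1}$ of index $<d$, and
$A''\in\CA_{\ge d}$ collects the remaining terms. By Lemma~\ref{tri}, the direct
factor $P_Y$ of $h(Y)$ is a sum $P'\oplus P''$ of direct factors of $A'$ and of
$A''$. The motive $P'$ is graded. The motive $P''$ lies in $\CA_{\ge d}$, and
also in $\CA_{\le d}$, being a direct factor of $P_Y$. So $P_Y$ is graded, and
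hence so is $h(Y)=P_Y\oplus N_Y$. This proves (a).

By Proposition~\ref{orth}, $\gr_m$ vanishes on $\CA_{\le n}$ for $m>n$, and on
$\CA_{\ge n}$ for $m<n$. Thus $\gr_{d+1}P_Y=\gr_{d+1}K_Y=0$, and \eqref{dec}
gives (c) for $r=1$. For $r\ge2$, put $T:=Y\times\BP^{r-1}$, and consider
\[
L_T:\bigoplus_{a=0}^{r-1}h(Y)\BL^{a+1}\longto\bigoplus_{a=0}^{r-1}h(Y)\BL^{a}\;.
\]
It maps summand $a$ of the source to summand $a$ of the target by $L_Y$, and,
for $a\le r-2$, to summand $a+1$ by the identity. Gaussian elimination shows
that $L_T$ is isomorphic to the direct sum of an isomorphism and of
$\pm L_Y^r:h(Y)\BL^r\to h(Y)$. Since $\dim T+1=d+r$, the case already treated
says that $\gr_{d+r}L_T$ is invertible. Hence so is $\gr_{d+r}(L_Y^r)$.
\end{proof}

\begin{Cor}\label{chow}
Assume that the motivic intersection complex exists on all test schemes over
$\Spec k$. Let $Y$ be smooth projective of dimension $d$, let $L$ be an ample
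class, and let $2p\le d$.\\[0.1cm]
(a)~The map $L^{d-2p}:\CH^p(Y)\to\CH^{d-p}(Y)$ is injective. In particular, if
$2p<d$, then $\CH^p(Y)$ injects into $\CH^p(H)$ for every smooth ample divisor
$H$.\\[0.1cm]
(b)~Modulo numerical equivalence, the map $L^{d-2p}$ is bijective.\\[0.1cm]
(c)~For every Abelian variety $A$, Beauville's eigenspaces $\CH^q_{(s)}(A)$
vanish for $s<0$.
\end{Cor}

Statement (a) is the conjecture studied in \cite{F}, and (c) was conjectured in
\cite{B}. The deduction of (c) from (a) is due to Fu \cite{F}.

\begin{proof}
We may assume $L$ to be very ample. If $Y$ is the point $\BP^0$, then $N_Y=0$,
$P_Y=\one$ and $K_Y=\BL$. Hence $\BL^p\in\CA_{2p}$. For general $Y$, it follows
that
\[
\CH^p(Y)=\Hom\bigl(\BL^p,h(Y)\bigr)=\Hom\bigl(\BL^p,h(Y)_{\le2p}\bigr)\;.
\]

(a)~Put $r:=d-2p$. For $m\le2p$ we have $d-m\ge r$. So by
Theorem~\ref{filt}~(c), $L^r$ has a left inverse on $\gr_mh(Y)$. The sum of
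these left inverses, composed with $L^r:h(Y)_{\le2p}\BL^r\to h(Y)$, is
unipotent. The latter morphism therefore has a left inverse, too. For the last
assertion, note that multiplication by $[H]$ factors through $\CH^p(H)$.

(b)~For a Chow motive $A$, let $n_p(A)$ be $\Hom(\BL^p,A)$ modulo the kernel of
its pairing with $\Hom(A,\BL^p)$. By Theorem~\ref{filt}~(b), the additive
functor $n_p$ vanishes on $\CA_m$ for $m\ne2p$. Hence
$n_p=n_p\circ\gr_{2p}$. Now apply $n_{d-p}$ to Theorem~\ref{filt}~(c).

(c)~Take $L$ symmetric, and put $g:=\dim A$. If $\CH^\bullet_{(s)}(A)\ne0$, then
the Lefschetz decomposition \cite{Ku} provides a non-zero $z\in\CH^q_{(s)}(A)$
with $2q-s\le g$ and $L^{g-2q+s+1}z=0$. For $s<0$, this contradicts (a).
\end{proof}

\section{The main theorem}\label{S3}

In this section and the next, $k=\BC$. Consider the following statements.
\begin{enumerate}
\item[(Lef)] For every smooth projective $Y$ of dimension $d$, the inverse of
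$L^r:H^{d-r}(Y)\to H^{d+r}(Y)$ is induced by an algebraic correspondence.
\item[(Van)] If $A$ is a Chow motive over $\BC$ with $H^n(A)=0$ for all
$n\le0$, then $\Hom(\one,A)=0$.
\end{enumerate}
The first is the standard conjecture of Lefschetz type; over $\BC$, it implies
all the standard conjectures \cite{Kl}. The second says that a projector which
is zero on $H^n(Y)$ for $n\le2p$ is zero on $\CH^p(Y)$. It is the vanishing
statement in Murre's conjectures \cite{M}, formulated for arbitrary projectors;
compare \cite[Sect.~3]{CH}.

We say that \emph{$IC_X$ lifts rigidly} if, for $U\subset X$ smooth, open and
dense, there is an extension $M\in CHM(X)$ of $\one_U$ with $R(M)\cong IC_X$,
and every such extension is a motivic intersection complex.

\begin{Thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(1)] $IC_X$ lifts rigidly for every admissible scheme $X$.
\item[(2)] $IC_X$ lifts rigidly for every test scheme $X$ over $\Spec\BC$.
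\item[(3)] {\rm(Lef)} and {\rm(Van)} hold.
\end{enumerate}
\end{Thm}

Clearly (1) implies (2). That (3) implies (1) will be proved in
Section~\ref{S4}.

\begin{proof}[Proof of (2)$\Rightarrow$(3)]
Theorem~\ref{filt} applies over $\Spec\BC$. Let $\dim Y=d$. The realizations of
$P_Y$ and $K_Y$ are the stalk and the costalk of $IC_{C_Y}$ at the vertex. They
are concentrated in degrees $\le d$ and $\ge d+2$, respectively. Consequently,
objects of $\CA_n$ have cohomology only in degree $n$. Thus $\gr_nh(Y)$
realizes to $H^n(Y)$, and Theorem~\ref{filt}~(c) gives (Lef).

Next, let $\Phi$ be a Chow motive with trivial cohomology. On the test scheme
$\BA^1=C_{\BP^0}$, the Chow motive $\one\oplus i_*\Phi$ realizes to $IC_{\BA^1}$.
It is therefore a motivic intersection complex, which forces $\Phi=0$.

Finally, let $A$ be as in (Van). For $n\le0$, the motive $\gr_nA$ has trivial
cohomology, hence is zero. Since $\one\in\CA_0$, Theorem~\ref{filt}~(b) gives
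$\Hom(\one,A)=0$.
\end{proof}

\begin{Cor}\label{cons}
Assume that $IC_X$ lifts rigidly for the test schemes over
$\Spec\BC$.\\[0.1cm]
(a)~The standard conjectures hold over $\BC$, all Chow motives over $\BC$ are
finite dimensional, and the Hodge conjecture holds for Abelian
varieties.\\[0.1cm]
(b)~Let $j:U\into X$ be an open immersion, and $n\in\BZ$. On Chow motives over
$U$ whose realization lies in perverse degree $n$, there is a fully faithful
extension functor $j_{!*}$ to $CHM(X)$, which realizes to the intermediate
extension.\\[0.1cm]
(c)~Every Chow motive over a scheme $X$ is a finite sum of Chow motives, each
realizing to a shift of a Hodge module with strict support. This applies in
particular to $f_*\one_Y$, for $Y$ smooth and $f:Y\to X$ proper.\\[0.1cm]
(d)~For admissible complex schemes, Problems~3.4, 3.13 and 4.6 of \cite{W1}
(gluing, realization and normalization) have positive answers.
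\end{Cor}

\begin{proof}
We use the results of Section~\ref{S4}.

(a)~Finite dimensionality is Lemma~\ref{fd}. By Andr\'e \cite{An}, (Lef)
implies the Hodge conjecture for Abelian varieties.

(b)~Proposition~\ref{exist} provides an extension realizing to the intermediate
extension. For two such extensions, Proposition~\ref{rigid} applies with
$c=n-\dim W$. So $j^*$ is injective on morphisms between them. It is surjective
by (A).

(c)~By (1), Theorem~\ref{filt} applies over $X$. The support conditions for
$IC_{C_Y}$ show that $R(P_Y)$ lies in perverse degrees $\le\dim Y$, and $R(K_Y)$
in perverse degrees $\ge\dim Y+2$. Hence objects of $\CA_n$ realize in perverse
degree $n$, and we may assume that our motive $M$ belongs to $\CA_n$. Among the
supports of the simple factors of $R(M)$, choose a maximal one, and let $U$ be
the complement of the others. By fullness of $j^*$, the identity of $j^*M$
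extends to morphisms $j_{!*}j^*M\to M\to j_{!*}j^*M$. Their composite is the
identity, by (b). We have thus split off one support, and continue by
induction. A Chow motive with zero realization is zero, by
Proposition~\ref{rigid} with $Z=X$.

(d)~The statement on realization is part of (1). A Chow motive glued from the
motivic intersection complexes of an open covering realizes to $IC_X$. So does
the direct image of the motivic intersection complex of the normalization. By
(1), both are motivic intersection complexes.
\end{proof}

\begin{Rem}
The standard conjectures intervene immediately after the case treated in
\cite{RV}. Let $Y$ be a smooth projective threefold. Suppose that the motivic
intersection complex of the fourfold $C_Y$ exists and realizes to $IC_{C_Y}$.
Then \eqref{dec} holds for this $Y$, and $H^4(P_Y)=H^4(K_Y)=0$. So the inverse
of $L:H^2(Y)\to H^4(Y)$ is algebraic.
\end{Rem}

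\section{Construction of the intersection complex}\label{S4}

We assume (Lef) and (Van). By \cite{Kl} and \cite{J}, the K\"unneth projectors
are then algebraic, homological and numerical equivalence agree, and the
category of homological motives over $\BC$ is Abelian and semi-simple. We shall
also use Kimura's theorem \cite{Ki}: a homologically trivial endomorphism of a
finite dimensional motive is nilpotent. In particular, homological idempotents
of such a motive lift.

\begin{Lem}\label{fd}
(a)~Every Chow motive over $\BC$ is finite dimensional. It is a sum of Chow
motives having cohomology in a single degree.\\[0.1cm]
(b)~A morphism of Chow motives which is injective on cohomology has a left
inverse.
\end{Lem}

\begin{proof}
If $H^\bullet(A)=0$, then (Van) for $A^\vee\otimes A$ shows that $A=0$. We prove
that $h(Y)$ is finite dimensional by induction on $d=\dim Y$. Let $H$ be a
smooth hyperplane section. By weak Lefschetz and semi-simplicity, the part of
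the homological motive of $Y$ in degrees $\ne d$ is a direct factor of that of
$h(H)\oplus h(H)\BL$. By induction, it lifts to a finite dimensional Chow motive
$Q$. Lift the inclusion and the projection to morphisms $Q\to h(Y)\to Q$. Their
composite is unipotent, so $h(Y)=Q\oplus P$, where $P$ has cohomology only in
degree $d$. A high exterior or symmetric power of $P$, according to the parity
of $d$, has trivial cohomology, and hence vanishes. So $h(Y)$ is finite
dimensional.

The remaining assertions hold for homological motives, and lift by Kimura's
theorem.
\end{proof}

The next lemma extends (Van) to mixed motives. Thanks to the conditions on
weights, no higher Chow groups occur.

\begin{Lem}\label{mixed}
Let $F,G\in DM(\Spec\BC)$ and $c\in\BZ$. Assume that $F$ has weights $\le0$ and
cohomology in degrees $\le c$, and that $G$ has weights $\ge0$ and cohomology
in degrees $>c$. Then $\Hom(F,G)=0$.
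\end{Lem}

\begin{proof}
We first show that every morphism from $F$ to an object of weights $\ge0$
factors through a Chow motive with cohomology in degrees $\le c$. Choose a
weight filtration
\[
F'[-1]\longto F\stackrel{u}{\longto}B\stackrel{\delta}{\longto}F'\;,
\]
with $B$ a Chow motive and $F'$ of weights $\le0$. By orthogonality, every
morphism as above factors through $u$. Similarly, choose $u':F'\to B'$, with
$B'$ a Chow motive and with fibre of weights $\le-1$. For $n>c$, the map
$H^n(\delta)$ is injective. Its source is pure of weight $n$, while the kernel
of $H^n(u')$ has weights $<n$. So $H^n(u'\delta)$ is injective.

Decompose $B=B^{\le c}\oplus B^{>c}$ according to cohomological degrees. By
Lemma~\ref{fd}~(b), the restriction of $u'\delta$ to $B^{>c}$ has a left inverse
$v$. Then $\rho:=vu'\delta$ is a retraction of $B$ onto $B^{>c}$, and
$\rho u=0$. Thus $u$ factors through $\ker\rho\cong B^{\le c}$, as claimed.

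Dually, every morphism from an object of weights $\le0$ to $G$ factors through
a Chow motive $A$ with cohomology in degrees $>c$. Hence every morphism
$F\to G$ factors through a morphism $B^{\le c}\to A$. The latter is zero, by
(Van) for $(B^{\le c})^\vee\otimes A$.
\end{proof}

Let $j:U\into X$ be any open immersion, with complement $Z$. For a closed
subset $W$ of $X$, denote its inclusion by $i_W$.

\begin{Prop}\label{exist}
Every Chow motive over $U$ extends to a Chow motive $M$ over $X$ such that no
simple factor of $R(M)$ is supported in $Z$.
\end{Prop}

\begin{proof}
For an extension $M\in CHM(X)$, let $n_e(M)$ be the number of simple factors of
$R(M)$ whose support lies in $Z$ and has dimension $e$. Extensions exist by
(A). Choose one for which $(n_{\dim X}(M),\ldots,n_0(M))$ is lexicographically
minimal. Suppose that some simple factor has support $W\subset Z$.

Near a general point of $W$, this factor is a non-zero shifted local system on
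$W$. Hence there is a dense open subset of $W$, at each point of which the
stalk of $i_W^!R(M)\to i_W^*R(M)$ is non-zero on cohomology. Choose $k_0$, $K$
and $x$ as in (E), such that $X$, $U$, $M$, $W$ and this open subset descend to
$k_0$. Let
\[
\iota:G\longto F
\]
be the generic fibre of $i_{W_0}^!M_0\to i_{W_0}^*M_0$. Then $G$ has weights
$\ge0$, and $F$ has weights $\le0$. Computing cohomology via $K\subset\BC$, we
have $H^n(\iota)\ne0$ for some $n$.

Choose morphisms $a:A\to G$ and $b:F\to B$, with $A$ and $B$ Chow motives over
$K$, such that the cone of $a$ has weights $\ge1$ and the fibre of $b$ has
weights $\le-1$. The image of $H^n(\iota)$ is pure of weight $n$. On the graded
pieces of weight $n$, the map $H^n(a)$ is surjective and $H^n(b)$ is injective.
Therefore $f:=b\iota a$ is not homologically trivial, hence not numerically
trivial. By (E), there is $g:B\to A$ over $K$ with $\tr(gf)\ne0$.

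Some non-zero rational polynomial in $gf$ is homologically trivial. It is
nilpotent, by Lemma~\ref{fd} and (E). So $gf$ is algebraic over $\BQ$, and we
have a Fitting decomposition $A=N\oplus N'$, with $gf$ invertible on $N$ and
nilpotent on $N'$. Since $\tr(gf)\ne0$, we have $H^\bullet(N)\ne0$. By
construction, $\id_N$ factors through $\iota$.

Spread this out, and extend scalars to $\BC$. We find a proper closed subset
$W'$ of $W$, such that $N$ extends over $W-W'$ to a direct factor of a twist of
the motive of a smooth projective family, and such that the factorization of
$\id_N$ extends, too. Put $X^\circ:=X-W'$; it contains $U$. By (B),
\[
M_{|X^\circ}=M^\circ\oplus i_*N\;,
\]
where $i$ is the inclusion of $W-W'$, and $R(N)$ is a non-zero sum of shifted
local systems. Extend $M^\circ$ to a Chow motive $M'$ over $X$. Simple factors
with support of dimension $e\ge\dim W$ can be counted on $X^\circ$. Hence
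$n_e(M')=n_e(M)$ for $e>\dim W$, and $n_e(M')<n_e(M)$ for $e=\dim W$. This
contradicts minimality.
\end{proof}

\begin{Prop}\label{rigid}
Let $M,M'\in CHM(X)$. Assume that for every irreducible closed $W\subset Z$,
there is an integer $c$ such that, for all $x$ in a dense open subset of $W$,
\[
H^n(x^*M)=0\ \text{ for } n>c\;,\qquad H^n(x^*i_W^!M')=0\ \text{ for } n\le c\;.
\]
Then $j^*:\Hom_X(M,M')\to\Hom_U(j^*M,j^*M')$ is injective.
\end{Prop}

\begin{proof}
Let $j^*\varphi=0$. By (B) and Noetherianity, there is a minimal closed
$T\subset Z$ such that $\varphi$ comes from some
$\psi\in\Hom_T(i_T^*M,i_T^!M')$. Suppose that $T$ has an irreducible component
$W$. Choose $k_0$, $K$ and $x$ as in (E), such that all these data descend to
$k_0$, including $\psi$ and the open subset of $W$ in the hypothesis. The fibre
of $\psi_0$ at the generic point of $W_0$ is a morphism from weights $\le0$ to
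weights $\ge0$. Its base change to $\BC$ lies in $\Hom(x^*M,x^*i_W^!M')$, which
is zero by Lemma~\ref{mixed}. By faithfulness and continuity, $\psi$ vanishes on
a non-empty open subset of $T$. By (B), it comes from the complement of that
subset, contradicting minimality. So $T$ is empty, and $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, (3)$\Rightarrow$(1)]
Let $X$ be admissible, and $U$ smooth, open and dense. Apply
Proposition~\ref{exist} to $\one_U$. All simple factors of the realization of
the resulting motive are intermediate extensions from $U$. So this realization
is $IC_X$.

Now let $M\in CHM(X)$ be any extension of $\one_U$ realizing to $IC_X$. Let
$W\subset Z$ be irreducible and closed, and let $c_1,\ldots,c_t$ be its
codimensions in those components of $X$ which contain it. They are positive. At
a general point $x$ of $W$, the support conditions show that $x^*M$ has
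cohomology in degrees $\le\max c_a-1$, and that $x^*i_W^!M$ has cohomology in
degrees $\ge\min c_a+1$. By admissibility, $\max c_a-1\le\min c_a$. Hence
Proposition~\ref{rigid} applies with $M'=M$ and $c=\min c_a$, and $M$ is a
motivic intersection complex.
\end{proof}

\section{On the failure of existence}\label{S5}

The results of this section are unconditional, and $k$ is again any field of
characteristic zero. For $m\ge1$, let $Q\subset\BP^{2m+1}$ be a smooth split
quadric of dimension $2m$. Put
\[
X_m:=C_Q\vee\BA^1\;.
\]
This is a cone of dimension $2m+1$, with a line attached at its vertex.

\begin{Thm}\label{counter}
Let $T$ be a smooth scheme. The motivic intersection complex of $X_m\times T$
exists if and only if $\CH^{m-1}(T)=0$.
\end{Thm}

\begin{proof}
The powers of the hyperplane class, together with the primitive class in the
middle codimension, give
\[
h(Q)=\bigoplus_{a=0}^{2m}\BL^a\oplus\BL^m\;.
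\]
In these terms, $L:h(Q)\BL\to h(Q)$ is the sum of the identity of
$N:=\bigoplus_{a=1}^{2m}\BL^a$ and of the zero morphism
$\BL^{m+1}\oplus\BL^{2m+1}\to\one\oplus\BL^m$. Let $\pi:V\to C_Q$ be as in
Section~\ref{S2}. By (B), we have $\pi_*\one_V=M_Q\oplus i_*N$, where
\[
i^*M_Q=\one\oplus\BL^m\;,\qquad i^!M_Q=\BL^{m+1}\oplus\BL^{2m+1}\;,\qquad
\iota_{M_Q}=0\;.
\]
By (C), $M_Q$ is the motivic intersection complex of $C_Q$.

Let $M$ be the inverse image of $M_Q\oplus\one_{\BA^1}$ on $X_m\times T$, and let
$i$ now denote the inclusion of $0\times T$. Then
\[
i^*M=\one\oplus\BL^m\oplus\one\;,\qquad
i^!M=\BL^{m+1}\oplus\BL^{2m+1}\oplus\BL\;,\qquad\iota_M=0\;.
\]
As $\iota_M=0$, the motive $M$ has no non-zero direct factor supported on
$0\times T$. By (C), the motivic intersection complex exists if and only if it
equals $M$, that is, if and only if $\Hom_T(i^*M,i^!M)=0$. Since
$\Hom_T(\BL^a,\BL^b)=\CH^{a-b}(T)$, this group is $\CH^{m-1}(T)$.
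\end{proof}

\begin{Cor}
(a)~The motivic intersection complex does not exist on $X_1$, although it
exists on the normalization of $X_1$.\\[0.1cm]
(b)~It does not exist on $X_2\times\BP^1$, although this scheme is covered by
two dense open subschemes on which it exists.\\[0.1cm]
In particular, Problems~4.6 and 3.4 of \cite{W1} have negative answers.
\end{Cor}

\begin{proof}
(a)~We have $\CH^0(\Spec k)\ne0$. The normalization is $C_Q\amalg\BA^1$, on
which $M_Q\oplus\one_{\BA^1}$ is a motivic intersection complex.

(b)~We have $\CH^1(\BP^1)\ne0$ and $\CH^1(\BA^1)=0$.
\end{proof}

The components of $X_1$ have dimensions three and one. So the bound in the
definition of admissibility is optimal.

\end{document}
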